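# The spectral angle of a product of sign patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Rutherford proved that all alternating products with sign patterns $A,A^{\mathrm t},\dots,A,A^{\mathrm t}$ have real nonnegative spectrum exactly when the graph of $A$ is a caterpillar forest. We solve the corresponding problem for an arbitrary product of sign patterns. Beyond their necessary condition on cycles there is exactly one obstruction, a configuration of four cycles, and the resulting criterion can be tested in polynomial time. We also determine, for every product of sign patterns, the smallest sector about the positive axis that contains all its eigenvalues. Finally, we classify the alternating products whose eigenvalues all have nonnegative real part.

## 1. Introduction

Let $\mathcal Q(A)$ be the set of real matrices with the sign pattern of $A$, and let $\Gamma_A$ be the signed bipartite graph of $A$. For even $k$, put $\mathcal Q^k(A)=\mathcal Q(A)\mathcal Q(A^{\mathrm t})\cdots\mathcal Q(A^{\mathrm t})$, with $k$ factors. Write $\mathbf{P_0}$ for the matrices with nonnegative principal minors and $\mathbf{PS}$ for those with real nonnegative spectrum. A set of matrices is *semistable* if all eigenvalues of its members have nonnegative real part.

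### 1.1 Networks

A *network* is a finite digraph $G$ in which each arc $e$ has a sign and an integer $h(e)$, such that every directed cycle $C$ has *winding* $h(C)=\sum_{e\in C}h(e)\ge1$. A *packing* is a set, possibly empty, of vertex-disjoint directed cycles. A *weighting* $b$ gives each arc a nonzero real number of the prescribed sign. Put $b(C)=\prod_{e\in C}b(e)$ and

$$Z_b(z)=\sum_{\text{packings }P}\ \prod_{C\in P}(-1)^{h(C)-1}\,b(C)\,z^{h(C)}.$$

The *eigenvalues* of $b$ are the numbers $-1/z$ with $Z_b(z)=0$. The *spectral angle* $\Theta(G)\in[0,\pi]$ is the supremum of $|\arg\lambda|$ over all eigenvalues of all weightings, or $0$ if there are none. Call $G$ *odd* if every directed cycle $C$ has sign $(-1)^{h(C)-1}$.

A square product $\mathcal Q(A_0)\cdots\mathcal Q(A_{k-1})$ has the following network. Its layer $V_i$, for $i\in\mathbb Z_k$, is the row set of $A_i$. Each nonzero entry $(A_i)_{pq}$ gives an arc of the same sign from $p\in V_i$ to $q\in V_{i+1}$. Arcs leaving $V_0$ have $h=1$ and the others have $h=0$, so $h(C)=|C|/k$. A weighting is a choice of $B_i\in\mathcal Q(A_i)$, and

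$$Z_b(z)=\det(I+zB_0\cdots B_{k-1}).$$

Indeed, both sides equal $\det(I-W)$, where $W$ is the block cyclic matrix with blocks $-zB_0,B_1,\dots,B_{k-1}$. Use the permutation expansion for the left side and Schur complements for the right. Thus the eigenvalues of $b$ are the nonzero eigenvalues of $B_0\cdots B_{k-1}$.

### 1.2 Previous results

Banaji and Rutherford [1] proved that a product class lies in $\mathbf{P_0}$ if and only if its network is odd. In [2] they proved the following.

**Theorem BR.**

1. $\Gamma_A$ is a forest $\iff\mathcal Q^4(A)\subseteq\mathbf{P_0}\iff\mathcal Q^2(A)\subseteq\mathbf{PS}$.
2. $\Gamma_A$ is a caterpillar forest $\iff\mathcal Q^6(A)\subseteq\mathbf{P_0}\iff\mathcal Q^4(A)\subseteq\mathbf{PS}\iff\mathcal Q^k(A)\subseteq\mathbf{PS}$ for all even $k$.

For a general product to lie in $\mathbf{PS}$, they gave a necessary condition [2, §3.2]: every directed cycle is positive and has winding one.

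A sufficient condition is that the network has positive arcs and is drawn without crossings on a cylinder, with $h(C)$ the topological winding number. This extends the classical fact that totally nonnegative matrices have nonnegative spectrum. It was conjectured by Galashin and Pylyavskyy [3] and proved by Pylyavskyy [4] in 2026, as a consequence of a coefficientwise positivity theorem.

For sectors, Kellogg [5] gives $|\arg\lambda|\le\pi-\pi/n$ for $n\times n$ matrices in $\mathbf{P_0}$. Quirk and Ruppert [6] characterised semistability for one factor. Angeli, Banaji and Pantea [7] gave sufficient conditions for two factors.

### 1.3 New results

The *split graph* $S$ of $G$ has two nodes $v^-,v^+$ for each vertex $v$, joined by an edge called a *rung*. It also has an edge $u^+v^-$ for each arc $u\to v$. Let $N$ be the set of rungs, and put $h=0$ on $N$. We identify each packing with the perfect matching of $S$ consisting of its arcs and the rungs of its uncovered vertices. Thus $N$ is the empty packing.

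Graphs may have parallel edges, and two parallel edges form a cycle. Two perfect matchings are *adjacent* if their symmetric difference is a single cycle. With $h(M)=\sum_{e\in M}h(e)$, define

$$m(G)=\max\bigl(\{1\}\cup\{|h(M)-h(M')|: M,M'\text{ adjacent}\}\bigr).$$

**Theorem 1.** If $G$ is odd, then $\Theta(G)=\pi-\pi/m(G)$. Otherwise $\Theta(G)=\pi$.

A *trefoil* consists of a directed cycle $C_0$ and three pairwise vertex-disjoint directed cycles $C_1,C_2,C_3$, such that each $C_0\cap C_j$ is a directed path, possibly a single vertex. The smallest example is a directed triangle with a loop at each vertex.

**Theorem 2.** For any network $G$, the following are equivalent.

(a) Every eigenvalue of every weighting is real and positive.

(b) $\Theta(G)<\pi/2$.

(c) Every directed cycle is positive and has winding one, and $G$ has no trefoil.

In particular, (c) characterises the inclusion $\mathcal Q(A_0)\cdots\mathcal Q(A_{k-1})\subseteq\mathbf{PS}$. This inclusion can be decided in polynomial time.

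Theorem 2 contains the known sufficient conditions just listed for real spectrum. In a crossing-free drawing on a cylinder all directed cycles have winding one. Among three disjoint ones, one, say $C_2$, separates the other two. A trefoil is then impossible, because $C_0\setminus C_2$ would be connected and meet both sides. This covers [3, Conjecture 6.3]. It also covers caterpillars, which have crossing-free drawings with their colour classes on two parallel lines. For $\mathcal Q^2(A)$ with $\Gamma_A$ a forest, every directed cycle has only two vertices, so again there is no trefoil.

For alternating products the results become explicit. Given a forest $\Gamma$, delete its leaves. Let $\ell(\Gamma)$ be the largest number of leaves in a remaining component, or $2$ if that number is smaller. Thus $\ell(\Gamma)=2$ exactly for caterpillar forests.

If $\beta$ is a block of a graph $\Gamma$ and $v\in\beta$, the *branch* $\Gamma(\beta,v)$ is the component of $\Gamma-E(\beta)$ containing $v$. Put

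$$c(\beta,v)=\begin{cases}0&\text{if the branch is a single vertex,}\\1&\text{if it is a tree with at least one edge,}\\2&\text{if it contains a cycle.}\end{cases}$$

**Theorem 3.** Let $\Gamma=\Gamma_A$.

(i) $\mathcal Q^4(A)$ is semistable if and only if $\Gamma$ is a forest with $\ell(\Gamma)\le3$. For any forest, with $\ell=\ell(\Gamma)$, the spectral angle of $\mathcal Q^4(A)$ is at most
$$\pi\,\frac{\ell-2}{\ell-1}.$$
Equality holds whenever $\ell\le4$, and for every $\ell$ it holds for some tree.

(ii) $\mathcal Q^2(A)$ is semistable if and only if all of the following hold.

- **(S1)** Every cycle of $\Gamma$ has length four and an odd number of negative edges. (Every cycle is then a block.)
- **(S2)** Any two cycles in the same component are at even distance.
- **(S3)** $\sum_{v\in C}c(C,v)\le4$ for every cycle $C$.

For even $k\ge6$, [2] shows that either $\mathcal Q^k(A)\subseteq\mathbf{PS}$ or its network is not odd. Theorem 3 therefore completes the classification of semistable alternating products.

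## 2. Proof of Theorem 1

Call an even cycle $D$ of a graph $S$ *admissible* if $S-V(D)$ has a perfect matching. The admissible cycles are exactly the symmetric differences of adjacent perfect matchings.

The next lemma uses a Christoffel–Darboux identity. The method goes back to Heilmann and Lieb [8], and we adapt the form that Bencs [9] used for independence polynomials.

**Lemma 4.** Let $S$ be a graph with a perfect matching, positive edge weights $w$, and integer edge labels $h$. Let $m\ge1$, and suppose that $|h(M)-h(M')|\le m$ for all adjacent $M,M'$. Then

$$F_S(z)=\sum_{M\text{ perfect}}\ \prod_{e\in M}w(e)z^{h(e)}$$

is nonzero whenever $z\ne0$ and $|\arg z|<\pi/m$.

*Proof.* Induct on the number of vertices. By positivity and conjugation, we may assume that $\varphi=\arg z$ lies in $(0,\pi/m)$. If $h$ is constant on perfect matchings, then $F_S$ is a nonzero monomial. This includes the empty graph. So assume that $h$ is not constant.

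For an edge set $X$, put $t(X)=\prod_{e\in X}w(e)z^{h(e)}$. Then

$$2i\operatorname{Im}\bigl(zF_S'(z)\overline{F_S(z)}\bigr)=\sum_{M,M'}\bigl(h(M)-h(M')\bigr)t(M)\overline{t(M')}.$$

Write $h(M)-h(M')$ as the sum of $h(M\cap D)-h(M'\cap D)$ over the cycles $D$ of $M\triangle M'$.

Fix an admissible cycle $D$, with perfect matchings $D_1,D_2$, and put $\delta_D=h(D_1)-h(D_2)$. The pairs $(M,M')$ in which $D$ occurs are $(D_1\cup L,D_2\cup L')$ and $(D_2\cup L,D_1\cup L')$. Here $L,L'$ range independently over the perfect matchings of $S-V(D)$. Collecting terms gives

$$\operatorname{Im}\bigl(zF_S'(z)\overline{F_S(z)}\bigr)=\sum_{D\text{ admissible}}\delta_D\sin(\delta_D\varphi)\,|t(D)|\,\bigl|F_{S-V(D)}(z)\bigr|^2.\tag{1}$$

Each $S-V(D)$ inherits the hypothesis, since its perfect matchings extend by $D_1$. By induction, the last factor in (1) is positive. Since $|\delta_D|\le m$, we have $\delta_D\sin(\delta_D\varphi)>0$ unless $\delta_D=0$. Some $\delta_D$ is nonzero because $h$ is not constant. Hence (1) is positive, and $F_S(z)\ne0$. ∎

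*Proof of Theorem 1.* Suppose that a directed cycle $C$ violates oddness. Give its arcs modulus $1$ and all other arcs modulus $\varepsilon$. As $\varepsilon\to0$, the polynomial $Z_b$ tends to $1-z^{h(C)}$. By Hurwitz's theorem an eigenvalue tends to $-1$, so $\Theta(G)=\pi$.

Now let $G$ be odd, and put $m=m(G)$. Then $Z_b=F_S$, where $w=|b|$ on arcs and $w=1$ on rungs. Lemma 4 gives $\Theta(G)\le\pi-\pi/m$, which settles the case $m=1$.

For $m\ge2$ we degenerate to an edge of the matching polytope, a standard device (compare [10]). Take adjacent $M,M'$ with $h(M)-h(M')=m$. Put $w=1$ on $M\cup M'$ and $w=\varepsilon$ elsewhere. Since $M\cup M'$ has just two perfect matchings, $F_S$ tends to $z^{h(M')}(1+z^m)$. So a zero of $F_S$ tends to $e^{i\pi/m}$.

For each $v$, divide all weights at $v^+$ by the weight of its rung. This multiplies $F_S$ by a constant and makes all rung weights $1$. The result is therefore $Z_b$ for some weighting $b$, and $\Theta(G)\ge\pi-\pi/m$. ∎

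## 3. Proof of Theorem 2

Call a pair of adjacent perfect matchings *steep* if their $h$-values differ by at least $2$. The main task is to show that, when all cycles have winding one, any steep pair forces a trefoil. We start with a lemma that gives the converse.

**Lemma 5.** Let $P,Q$ be packings with no common cycle. Suppose that any two of their cycles are disjoint or meet in a directed path, and that the intersection graph of these cycles is a tree. Then $P$ and $Q$ are adjacent.

*Proof.* Each directed cycle lifts to an $N$-alternating cycle of $S$, and $P\triangle Q$ is the sum of these lifts modulo $2$. Add them in an order in which each new cycle meets exactly one earlier cycle. The new lift then meets the current sum in exactly one path, which has at least one edge. So the sum remains a single cycle. ∎

### 3.1 Suppression

Call a function on perfect matchings *affine* if it is a constant plus a sum of edge values.

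Let $S$ be a connected bipartite graph that is the union of three distinct perfect matchings $N,P,Q$. It has a node of degree three, since a path or cycle has at most two perfect matchings. It has no node of degree one, since an edge lying in all three matchings would be a component. Decompose $S$ into *threads*, whose ends have degree three and whose internal nodes have degree two.

An edge at a node of degree three lies in exactly one of $N,P,Q$. Along its thread, the edges lie alternately in that matching alone and in exactly the other two. Hence every thread has odd length.

Replace each thread by a single edge. The result is a cubic bipartite graph $S^*$ whose edges are partitioned into $N,P,Q$. We call it the *suppression* of $S$.

On each thread, a perfect matching of $S$ uses either the odd-numbered or the even-numbered edges. This gives a bijection between the perfect matchings of $S$ and of $S^*$. It preserves adjacency and carries affine functions to affine functions.

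### 3.2 Critical systems

A *critical system* consists of a cubic bipartite graph, a partition of its edges into perfect matchings $N,P,Q$, and an affine function $h$, such that:

- $h(N)=0$, and $h(M)=1$ for every $M$ adjacent to $N$;
- $\{P,Q\}$ is the only steep pair, and $h(P)>h(Q)$.

We regard the graph as the split graph of a digraph on $n=|N|$ vertices. Since $h$ is affine, $h(M)$ is the number of directed cycles in the packing $M$. Since $P$ and $Q$ are disjoint and adjacent, $H=P\cup Q$ is a Hamilton cycle of the split graph.

**Lemma 6.** In a critical system, $n=3$, the packing $Q$ is a directed triangle, and $P$ consists of three loops.

*Proof.* Put $q=h(Q)\ge1$.

**Step 1: $h(P)=q+2$.** The ends of a rung $e$ divide $H$ into two odd paths. One begins and ends with $P$-edges, and the other with $Q$-edges. Let $M_e$ consist of $e$, the $Q$-edges of the first path, and the $P$-edges of the second.

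Then $M_e$ is a perfect matching adjacent to both $P$ and $Q$, and neither of these pairs is steep. Therefore

$$h(P)=q+2,\qquad h(M_e)=q+1\quad(e\in N).$$

**Step 2: every directed cycle has odd length, and $n$ and $q$ are odd.** Write $\chi$ for incidence vectors. For any perfect matching $M$, consider the integer vector

$$\chi_M-\chi_Q-\sum_{e\in M\cap N}(\chi_{M_e}-\chi_Q).$$

It is supported on $H$ and sums to zero at each node. So it is an integer multiple of $\chi_P-\chi_Q$. Applying the linear part of $h$ gives

$$h(M)\equiv q+|M\cap N|\pmod2.$$

Taking $M=N$ gives $q\equiv n$. It follows that $h(M)\equiv|M\setminus N|$ for every $M$. Taking $M$ to be a single directed cycle shows that its length is odd.

Both $P$ and $Q$ cover all vertices, so they are permutations. Their cycles have odd length, so both permutations are even. Since $H$ is Hamiltonian, $Q^{-1}P$ is an $n$-cycle. Thus $n$ is odd, and so is $q$.

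**Step 3: $q=1$.** Suppose $q\ge2$. Choose a perfect matching $M$ with $h(M)\le q-2$ and with $M\cap N$ minimal under inclusion. There is one, since $h(N)=0$. As $M\ne P,Q$, the set $M\cap N$ is nonempty.

Let $S'=M\cup P\cup Q$. Deleting the ends of $M\cap N$ from $H$ leaves a union of paths. Hence $M$ is the only perfect matching of $S'$ containing $M\cap N$. By minimality, every other perfect matching of $S'$ has $h$-value at least $q-1$.

The matching $M$ has a neighbour in $S'$, obtained by switching one cycle of $M\triangle P$. It also belongs to no steep pair. Consequently $h(M)=q-2$, and all its neighbours in $S'$ have value $q-1$.

The suppression of $S'$, with $M$ in place of $N$ and with the function $h-(q-2)$, is therefore a critical system. In it, $Q$ has value $2$. This contradicts Step 2 applied to that system.

**Step 4: $n=3$.** Now $Q$ is a directed Hamilton cycle, say $v\to v+1$ on $\mathbb Z_n$. The packing $P$ has three cycles, so $n\ge3$. Write its arcs as $v\to v+d(v)$, with $1\le d(v)\le n$.

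We have $d(v)\ne1$, since otherwise $H$ would contain two parallel edges. The $P$-arc from $v$, followed by $n-d(v)$ arcs of $Q$, forms a directed cycle $C_v$. By Step 2, $d(v)$ is odd. Thus $d(v)\ge3$.

As a vector on arcs, $\sum_v\chi_{C_v}-\chi_P$ is a circulation supported on $Q$. It therefore equals $t\chi_Q$ for some $t$. On packings, $h$ is a linear function of the arcs: subtract from each arc's value the value of the rung at its tail. Applying $h$ gives $t=n-3$. Counting arcs gives

$$\sum_v\bigl(n-d(v)\bigr)=n(n-3).$$

So $\sum_vd(v)=3n$, and hence $d(v)=3$ for all $v$. Since $P$ has three cycles, $n$ is an odd multiple of $3$.

Suppose $n\ge9$. Concatenate the following four progressions of difference $3$:

$$(0,3,6),\qquad(7,10,\dots,n+4),\qquad(n+5,n+8),\qquad(n+9,\dots,2n).$$

Every step has size $1$ or $3$. The terms are distinct modulo $n$, except for $0$ and $2n$. So they form a directed cycle. Its steps are odd and sum to $2n$, so its length is even. This contradicts Step 2.

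Hence $n=3$, and every $P$-arc is a loop. ∎

**Proposition 7.** If every directed cycle of a network has winding one, and there is a steep pair, then there is a trefoil.

*Proof.* We have $h(N)=0$ and $h=1$ on all neighbours of $N$. In particular, $N$ belongs to no steep pair.

Choose a steep pair with $h(P)>h(Q)$ and with $|N\cup P\cup Q|$ minimum. Let $S_1$ be the component of $N\cup P\cup Q$ containing $P\triangle Q$. By minimality, $P$ and $Q$ agree with $N$ outside $S_1$. Extend all perfect matchings of $S_1$ by $N$, and form the suppression $S_1^*$.

Let $\{P',Q'\}$ be a steep pair of $S_1^*$. It must use every edge of the Hamilton cycle $P\cup Q$ of $S_1^*$. Otherwise an end edge of the corresponding thread would be missing from $N\cup P'\cup Q'$, contradicting minimality. Hence $\{P',Q'\}=\{P,Q\}$, and we have a critical system.

By Lemma 6, $P\triangle N$ consists of three disjoint cycles and $Q\triangle N$ is one cycle. Each of the former meets the latter in exactly one thread, whose end edges are rungs. Contracting the rungs gives a trefoil. ∎

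### 3.3 Completion of the proof

By Theorem 1, each of (a) and (b) says that $G$ is odd and $m(G)=1$.

Suppose this holds. Every directed cycle is adjacent to the empty packing, so it has winding one. By oddness it is positive. By Lemma 5, a trefoil would give the steep pair $\{C_1,C_2,C_3\}$, $\{C_0\}$. So (c) holds.

Conversely, (c) makes $G$ odd, and Proposition 7 gives $m(G)=1$.

It remains to test (c) for a product with $k$ factors. Berger, Carter and Seymour [11] give a polynomial-time algorithm that decides whether a given arc function sums to $1$ on every directed cycle. Apply it to the constant function $1/k$.

All directed cycles are positive exactly when, in each strong component, the vertices can be signed so that each arc's sign is the product of the signs of its ends. This standard condition is checked by graph search.

If both tests succeed, every directed cycle has one vertex in each layer. Two such cycles meet in a path exactly when there is precisely one layer in which they have the same vertex but different preceding vertices.

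To find a trefoil, try all starting quadruples in $V_0$ and sweep once around the layers, returning to the same quadruple. Record the current four vertices, requiring the last three to be distinct. For each $j\in\{1,2,3\}$, also record the number, $0$ or $1$, of such layers seen so far for $C_0$ and $C_j$. Accept if all three numbers end at $1$. There are polynomially many states. ∎

## 4. Proof of Theorem 3

Let $S$ be the split graph for $\mathcal Q^k(A)$, and let $\Gamma=\Gamma_A$. For the copy of $v$ in layer $i$, rename $v^+$ as $v_i$ and $v^-$ as $v_{i-1}$. Then $S$ consists of $k$ copies of $\Gamma$, called *levels*, together with rungs $v_{i-1}v_i$. These rungs occur for even $i$ if $v$ is a row, and for odd $i$ if $v$ is a column. We say that a part of $S$ lies *above* its projection to $\Gamma$.

For an oriented path or cycle $D$, let $r(D)$ be the number of rungs traversed from $-$ to $+$, minus the number traversed from $+$ to $-$.

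If $D=M\triangle M'$, the $M$-edges of $D$ all cross the bipartition in one direction and the $M'$-edges in the other. A packing $M$ covers $k\,h(M)$ vertices. Counting its rungs therefore gives

$$|r(D)|=k\,|h(M)-h(M')|.\tag{2}$$

By Theorem 1, semistability is equivalent to oddness together with $m\le2$.

### 4.1 Four factors

By Theorem BR and [1], the network is odd exactly when $\Gamma$ is a forest. We may treat the components separately, so let $\Gamma=T$ be a tree.

Then $S$ is a subgraph of the Cartesian product $T\square C_4$. For a cycle $D$, the number $r(D)/4$ is its winding number around $C_4$. At each vertex of $T$, two opposite edges of $C_4$ are rungs. Neighbouring vertices have complementary pairs.

**Lemma 8.** If a tree $U$ has at most $\ell$ leaves, where $\ell\ge2$, then every oriented cycle $D$ of $U\square C_4$ has winding number $\omega\le\ell-1$.

*Proof.* Induct on $|V(U)|$. If $U$ is a path or a single vertex, the product embeds in an annulus, so $\omega\le1$. We may therefore assume that $U$ has exactly $\ell\ge3$ leaves.

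Above each edge of $U$, the cycle has $0$, $2$ or $4$ edges. If it has none above some edge, apply induction to a subtree.

Suppose it has two above an edge $e=u_1u_2$ with neither end a leaf. Deleting them leaves paths $D_1,D_2$ above the components $U_1\ni u_1$ and $U_2\ni u_2$ of $U-e$. Their net level changes $a_1,a_2$ sum to $4\omega$. Neither is divisible by $4$, because the two deleted edges lie in different levels.

Close $D_1$ using these two edges and an ascending path above $u_2$. This gives a cycle above $U_1+e$ with winding number $\lceil a_1/4\rceil$. Do the same for $D_2$. The two smaller trees $U_j+e$ have $\ell+2$ leaves in total. By induction,

$$\omega+1=\lceil a_1/4\rceil+\lceil a_2/4\rceil\le\ell.$$

In the remaining case, at least $4(|V(U)|-1)-2\ell$ edges of $D$ lie above edges of $U$. Since $D$ has at most $4|V(U)|$ edges, we get $4\omega\le4+2\ell$. Hence $\omega\le\lfloor1+\ell/2\rfloor\le\ell-1$. ∎

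**Upper bound.** If $T$ has at most two vertices, apply Lemma 8 to $T$. Otherwise let $T'$ be $T$ with its leaves deleted.

For a leaf $x$ with neighbour $y$, a cycle of $S$ can visit nodes above $x$ only along paths $y_ix_ix_{i+1}y_{i+1}$. Replace each such path by the edge $y_iy_{i+1}$. This preserves the winding number. The result is either a cycle of $T'\square C_4$ or one edge traversed in both directions. Lemma 8 and (2) give $m\le\ell-1$.

**The case $\ell=3$.** Here $T$ is not a caterpillar, so Theorem BR gives $\Theta>0$. Thus $m=2$.

**The case $\ell\ge4$.** The tree $T'$ has a vertex of degree at least four or two vertices of degree at least three. So it contains a path $R$, possibly a single vertex, and distinct vertices $z^0,\dots,z^3$ outside $R$, with $z^0,z^2$ adjacent to one end of $R$ and $z^1,z^3$ to the other. Each $z^j$ has a further neighbour $y^j$ in $T$.

For each $j\in\mathbb Z_4$, start above $z^j$ at level $j+1$ and climb three levels, to level $j$. Each step uses a rung at $z^j$ or a three-edge detour through a rung at $y^j$. Then travel within level $j$, through $R$, to $z^{j-1}$.

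These four pieces form a cycle $D$ with $r(D)=12$. It contains all nodes above $R$ and the $z^j$, and its other nodes come in whole rungs. The remaining nodes are matched by rungs, so $D$ is admissible. Hence $m\ge3$.

This proves the semistability criterion and equality for $\ell\le4$.

**Sharpness for every $\ell$.** Start with a single edge $U=wz$ and the cycle $w_0z_0z_1z_2z_3w_3w_0$ of $U\square C_4$. It is admissible and has winding number $1$.

Attach a new vertex $u$ to the leaf $z$, and attach new leaves $x,y$ to $u$. Replace the subpath $z_0z_1z_2z_3$ by

$$z_0z_1u_1x_1x_2x_3x_0u_0y_0y_1y_2y_3u_3z_3.$$

The winding number and the number of leaves both increase by one. The newly uncovered nodes $z_2,u_2$ are adjacent, so the cycle remains admissible. Repeat with $y$ in place of $z$. We obtain a tree $U$ with $\ell$ leaves and an admissible cycle of winding number $\ell-1$.

Now attach a new leaf to every vertex of $U$, obtaining $T$ with $T'=U$. Its split graph is $U\square C_4$ with some edges replaced by paths of length three. This preserves admissibility and winding numbers, so $m=\ell-1$. Part (i) is proved.

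### 4.2 Two factors: necessity

The network is now $\Gamma$ with every edge directed both ways. Each edge gives a positive directed 2-cycle, or *digon*, of winding one. A cycle of length $2j$ in $\Gamma$ gives directed cycles of winding $j$. So oddness and $m\le2$ imply (S1). Conversely, (S1) implies oddness.

Under (S1), no two vertices are joined by three internally disjoint paths, since the signs of the three resulting cycles would have positive product. Hence every block with an edge is a single edge or a 4-cycle. We call the latter *squares*.

Suppose two squares are at odd distance. Form the chain consisting of the first square, the digons along a shortest connecting path, and the second square. Assign its members alternately to $P$ and $Q$, starting with $P$. By Lemma 5 these packings are adjacent, and $h(P)-h(Q)=2-1+2=3$. Thus $m\le2$ implies (S2).

Now assume (S1) and (S2), and put a square $C$ into $Q$. For each $v\in C$, do the following.

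- If $c(C,v)=1$, put a digon at $v$ in its branch into $P$. This contributes $1$ to $h(P)-h(Q)$.
- If $c(C,v)=2$, take the digons along a shortest path from $v$ to a square in its branch, followed by that square. Assign them alternately, starting with $P$. There are evenly many digons, so this contributes $2$.

Lemma 5 gives adjacent packings with $h(P)-h(Q)=\sum_vc(C,v)-2$. Thus $m\le2$ implies (S3).

### 4.3 Two factors: sufficiency

Assume (S1)–(S3). By (2), it suffices to prove that $|r(D)|\le4$ for every cycle $D$ of $S=\Gamma\square K_2$.

An *excursion at $v$* is a path of $S$ from $v^-$ to $v^+$. The rung itself is an excursion, with $r=1$.

**Lemma 9.** Let $E$ be an excursion at $v$ other than the rung, and let $\beta$ be the block below its first edge. Then $E$ consists of edges above $E(\beta)$ and shorter excursions $E_u$, possibly reversed, above branches $\Gamma(\beta,u)$ with $u\ne v$. One of the following holds.

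(α) There is exactly one $E_u$, and $r(E)=(-1)^{\operatorname{dist}(v,u)}r(E_u)$.

(β) The block is a square, there is an $E_u$ at each of its three other vertices, and $r(E)=-\sum_ur(E_u)$.

*Proof.* The interior of $E$ avoids $v^\pm$, so it lies above one component of $\Gamma-v$. The part of $S$ above a branch $\Gamma(\beta,u)$ is attached only at $u^-$ and $u^+$. If $E$ has edges there, they form a single path between these nodes.

Replace each such path by its rung, and add the rung at $v$. We obtain a cycle of $\beta\square K_2$, which has either two or four rungs.

With two rungs, $E$ first travels within one level from $v^-$ to a node above $u$. That node is $u^-$ exactly when $\operatorname{dist}(v,u)$ is even. This gives (α).

With four rungs, the cycle has eight edges, and rungs alternate with other edges. So $E$ traverses each $E_u$ from $u^+$ to $u^-$. This gives (β). ∎

**Lemma 10.** If $C$ is a square, $v\in C$, and $E$ is an excursion at $v$ above $\Gamma(C,v)$, then

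$$1-2c(C,v)\le r(E)\le1.$$

*Proof.* Induct on the length of $E$. If $c(C,v)=0$, then $E$ is the rung. Otherwise apply (α) as long as possible. Each application moves away from $C$ in the block tree. If we reach a rung, then $r(E)=\pm1$, as required.

The other possibility is that we reach an excursion $E'$ of type (β), at a vertex $v'$ of a square $C'$. Then $c(C,v)=c(C',v')=2$. Also $\operatorname{dist}(v,v')=\operatorname{dist}(C,C')$ is even by (S2), so $r(E)=r(E')$.

By (S3), the other three values $c(C',u)$ sum to at most $2$. Induction gives $-1\le\sum_ur(E_u)\le3$. Therefore $-3\le r(E)\le1$. ∎

Let $D$ be any cycle of $S$. If it has no rung, then $r(D)=0$. Otherwise, orient it as an excursion followed by a reversed rung, and apply (α) as long as possible. If we reach a rung, then $|r(D)|\le2$.

Otherwise we reach an excursion of type (β), at a vertex $v$ of a square $C$. The rest of $D$ is the reverse of an excursion $E_v$ above $\Gamma(C,v)$. Thus

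$$r(D)=-\sum_{u\in C}r(E_u).$$

By Lemma 10 and (S3),

$$-4\le r(D)\le-4+2\sum_{u\in C}c(C,u)\le4.$$

Hence $m\le2$, which completes the proof of Theorem 3. ∎
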